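\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\cl}{cl}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\sm}{\setminus}

\title{\scshape Matroids for which the intersection and union theorems never fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a matroid with no infinite chain of cyclic flats satisfies the Matroid Intersection Conjecture together with every matroid on the same ground set, whatever its cardinality. Conversely, this chain condition is necessary if the conclusion is to persist under all weightings of the ground set.

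We also determine the matroids whose union with every matroid is again a matroid. They are precisely the matroids that satisfy the chain condition and are tame.
\end{abstract}

\section{Introduction}

The axioms of Bruhn, Diestel, Kriesell, Pendavingh and Wollan \cite{axioms} provide infinite matroids with bases, circuits, minors and duals. Two theorems of the finite theory have been at the centre of the subject ever since: the intersection theorem and the union theorem.

Two matroids $M$ and $N$ on a set $E$ \emph{satisfy intersection} if some common independent set can be partitioned into sets $I_M$ and $I_N$ with $\cl_M(I_M)\cup\cl_N(I_N)=E$. The Matroid Intersection Conjecture, made by Nash-Williams for finitary matroids \cite{AZ} and later extended to all matroids \cite{ACF2,BCpc}, says that this always happens. It has been proved, for example, for countable finitary matroids \cite{Joo1}, for a nearly finitary matroid and the dual of one \cite{ACF2}, and for certain pairs with a common tree-decomposition \cite{BCtrees}. These results restrict both matroids. Jo\'o \cite{Joo2} showed that $N$ may be arbitrary if $M$ is a direct sum of finitely many uniform matroids.

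In full generality, both theorems fail. A recent preprint of OpenAI \cite{OAI} refutes the extended conjecture. Aigner-Horev, Carmesin and Fr\"ohlich \cite{ACF1} showed that the union of two matroids need not be a matroid, though it is one if both are nearly finitary. This leaves the task of finding out how far the two theorems reach.

\begin{que}
Which matroids satisfy intersection with every matroid on their ground set? For which matroids is the union with every matroid again a matroid?
\end{que}

Our answers are in terms of \emph{cyclic flats}, the flats that are unions of circuits. We call a matroid \emph{chain-finite} if it has no infinite chain of cyclic flats. No bound is imposed on the number of cyclic flats, on the lengths of their finite chains, or on the size of the ground set.

For a matroid $M$ on $E$ and a weight function $w\colon E\to\Rbb$, let
\[
M_w:=\bigoplus_{t\in\Rbb}\,(M|E_{\ge t})/E_{>t},
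\]
where $E_{\ge t}$ and $E_{>t}$ consist of the elements of weight at least $t$ and greater than $t$, respectively. If $E$ is finite, the bases of $M_w$ are the bases of $M$ of maximum weight. If $w$ is constant, then $M_w=M$.

\begin{thm}\label{main}
Every chain-finite matroid satisfies intersection with every matroid on its ground set. More precisely, the following are equivalent for a matroid $M$ on $E$.
\begin{enumerate}
\item[(i)] $M$ is chain-finite.
\item[(ii)] For every $w\colon E\to\Rbb$ and every matroid $N$ on $E$, the matroids $M_w$ and $N$ satisfy intersection.
\end{enumerate}
\end{thm}

This contains Jo\'o's theorem, since a finite direct sum of uniform matroids has only finitely many cyclic flats. It also gives a base packing and covering theorem for finite families in which all matroids but one are chain-finite (Corollary \ref{families}).

The difficulty with an arbitrary partner $N$ is that neither its independent sets nor its spanning sets survive limits, so one cannot improve a solution one element at a time. We adapt instead the push-relabel method of Goldberg and Tarjan \cite{GT}, which Frank and Mikl\'os \cite{FM} have applied to finite matroids. In our version a single step may move infinitely many elements, and progress is measured by cyclic flats, so that no limit is ever taken. For the implication from (ii) to (i) we use the counterexample from \cite{OAI}.

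Following Bowler and Carmesin \cite{BCwild}, a matroid is \emph{wild} if it has a circuit and a cocircuit with infinite intersection, and \emph{tame} if not. Their first wild matroids have the form $M^+$, the union of $M$ with a uniform matroid of rank $1$. This particular union is a matroid for every $M$. Our second theorem finds all matroids that can take the place of the uniform matroid here. It shows that wildness is exactly what separates the two characterisations.

\begin{thm}\label{union}
The following are equivalent for a matroid $M$.
\begin{enumerate}
\item[(i)] $M\vee N$ is a matroid for every matroid $N$.
\item[(ii)] $M$ has a base whose complement has finite rank.
\item[(iii)] $M$ is chain-finite and tame.
\end{enumerate}
\end{thm}

We call the matroids in (ii) \emph{nearly trivial}. It was suggested in \cite{BCwild} that wild matroids might be a general source of counterexamples. The proof of Theorem \ref{union} bears this out: for every matroid that is not nearly trivial, we build a bad partner from two wild uniform matroids.

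In general the weights in Theorem \ref{main} cannot be omitted, and we do not have a characterisation of all matroids with the unweighted property. We do have one in the following case.

\begin{thm}\label{field}
Let $M$ be a matroid, tame or wild, all of whose finite minors are representable over some fixed finite field. Then $M$ satisfies intersection with every matroid on its ground set if and only if $M$ is nearly trivial.
\end{thm}

Section \ref{prelim} collects the definitions and the results we quote. Theorem \ref{main} is proved in Section \ref{sec:int} and Theorem \ref{union} in Section \ref{sec:union}. Section \ref{sec:field} contains the proof of Theorem \ref{field} and an open question.

\section{Preliminaries}\label{prelim}

We work in ZFC, with matroids as in \cite{axioms}. So the family $\Ical$ of independent sets is nonempty, is closed under subsets, and has the following two properties.
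\begin{itemize}
\item[(I3)] If $I\in\Ical$ is not maximal and $I'\in\Ical$ is maximal, then $I+x\in\Ical$ for some $x\in I'\sm I$.
\item[(IM)] Every independent subset of a set $X$ extends to a maximal independent subset of $X$.
\end{itemize}
We use the basic facts about closure, circuits, duals and minors from \cite{axioms} without comment. If $B$ and $B'$ are bases and $B\sm B'$ is finite, then $|B\sm B'|=|B'\sm B|$ \cite[Lemma 3.7]{axioms}. Hence, for a base $B$ and an independent set $I$,
\begin{equation}\label{count}
\text{if $B\sm I$ is finite, then } |I\sm B|\le|B\sm I|.
\end{equation}

A matroid is \emph{uniform} if $I-e+f$ is independent whenever $I$ is independent, $e\in I$ and $f\notin I$ \cite{BG}. Equivalently, every set is independent or spanning \cite[Proposition 2.2]{Joo2}; in other words, every independent set that is not a base stays independent when any one element is added. Duals and minors of uniform matroids are uniform.

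We call a matroid \emph{trivial} if each of its elements is a loop or a coloop. Minors of trivial matroids are trivial. A nontrivial matroid has at least two bases, and has $U_{1,2}$ as a minor. If $X\subseteq X'$ are consecutive terms of an increasing or decreasing sequence of subsets of $E(M)$, we call $(M|X')/X$ a \emph{step} of the sequence.

\begin{lem}\label{steps}
A matroid $M$ fails to be chain-finite if and only if there is an infinite increasing or decreasing sequence of subsets of $E(M)$ all of whose steps are nontrivial.
\end{lem}
\begin{proof}
An infinite chain contains an infinite strictly monotone sequence. If $Z\subsetneq Z'$ are cyclic flats, then $(M|Z')/Z$ has neither loops nor coloops, so it is nontrivial.

Conversely, let $z(X)$ be the closure of the union of all circuits included in $X$. This is a cyclic flat, and $z$ is monotone. An element that is neither a loop nor a coloop of $(M|X')/X$ lies in $z(X')$ but not in $\cl(X)$. So $z$ turns a sequence with nontrivial steps into a strictly monotone sequence of cyclic flats.
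\end{proof}

\begin{cor}\label{closed}
The class of chain-finite matroids contains the trivial matroids and is closed under minors, finite direct sums and duality.
\end{cor}
\begin{proof}
Trivial matroids and minors are covered directly by Lemma \ref{steps}. If a sequence in a finite direct sum has nontrivial steps, then infinitely many of them are nontrivial in the same summand, and we may pass to a subsequence. Finally, the cyclic flats of $M^*$ are the complements of those of $M$.
\end{proof}

A family $(M_k)$ of matroids on $E$ \emph{satisfies packing/covering} if there is a set $P\subseteq E$ such that the matroids $M_k|P$ have pairwise disjoint spanning sets and the matroids $M_k/P$ have independent sets with union $E\sm P$. For a pair $(M,N)$, this is equivalent to the existence of a \emph{witness} $(Y,X,P)$: a partition of $E$ into $Y$ and $X$ and a set $P\subseteq E$ such that
\begin{itemize}
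\item $P\subseteq\cl_M(Y\cap P)$, and $Y\sm P$ is independent in $M/P$;
\item $P\subseteq\cl_N(X\cap P)$, and $X\sm P$ is independent in $N/P$.
\end{itemize}

\begin{lem}[{\cite[Proposition 3.6]{BCpc}}]\label{translate}
$M$ and $N$ satisfy intersection if and only if $(M,N^*)$ satisfies packing/covering.
\end{lem}

\begin{thm}[\cite{OAI}]\label{counter}
There is a pair of matroids on a countably infinite set that does not satisfy packing/covering.
\end{thm}

The \emph{union} $M\vee N$ is the set system on $E(M)\cup E(N)$ whose members, called independent, are the unions of an independent set of $M$ with one of $N$. The two ground sets may differ.

\begin{lem}[{\cite[Section 4]{ACF1}}]\label{exchange}
For any matroids $M$ and $N$, the union $M\vee N$ satisfies \textup{(I3)}. Moreover, if $I$ and $J$ are independent in $M\vee N$ and $x\in I\sm J$, then either $J+x$ is independent or $J+x-y$ is independent for some $y\in J\sm I$.
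\end{lem}

\section{First characterisation: matroid intersection}\label{sec:int}

The main work of this section is the proof of the following.

\begin{thm}\label{pc}
Let $M$ be a chain-finite matroid on $E$, and let $N$ be any matroid on $E$. Then $(M,N)$ has a witness $(Y,X,P)$ in which $X$ is a base of $N$.
\end{thm}

Fix such $M$ and $N$. Let $\Zcal$ consist of the empty set and the cyclic flats of $M$. As $\Zcal$ has no infinite chain, each of its nonempty subsets has a maximal and a minimal element.

\begin{dfn}
A \emph{layering} consists of a base $X$ of $N$ and a sequence $F_1\supseteq F_2\supseteq\cdots$ in $\Zcal$ such that, with $F_0:=E$ and $Y:=E\sm X$,
\begin{itemize}
\item[(L1)] $F_i\subseteq\cl_M(Y\cap F_i)$ for all $i\ge1$;
\item[(L2)] $F_{i+1}\subseteq\cl_N(X\cap F_i)$ for all $i\ge0$.
\end{itemize}
\end{dfn}

Any base of $N$ forms a layering with $F_1=F_2=\cdots=\emptyset$. Given a layering and $j\ge0$, we put
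\[
H_j:=(M/F_{j+1})\,|\,\big(Y\cap(F_j\sm F_{j+1})\big),
\]
and we let $K_j$ be the union of the circuits of $H_j$. These are the circuits that we shall try to get rid of. To measure our progress, we use the sets
\[
T_j:=\begin{cases}\cl_M(F_{j+1}\cup K_j)&\text{if }K_j\ne\emptyset,\\ F_{j+1}&\text{if }K_j=\emptyset.\end{cases}
\]
Each circuit of $H_j$ extends to a circuit of $M$ by elements of $F_{j+1}$. Hence $F_{j+1}\cup K_j$ is a union of circuits of $M$, and so $T_j\in\Zcal$. If $K_j\ne\emptyset$, then $F_j$ is nonempty and thus a flat. So in both cases $F_{j+1}\subseteq T_j\subseteq F_j$. Since an element of $H_j$ spanned by $K_j$ in $H_j$ lies in a circuit of $H_j$, we also have
\begin{equation}\label{trace}
T_j\cap E(H_j)=K_j.
\end{equation}

There are two ways of improving a layering.

\begin{lem}[Relabel]\label{relabel}
If $\emptyset\ne K_j\subseteq\cl_N(X\cap F_j)$, then replacing $F_{j+1}$ by its proper superset $T_j$ gives another layering.
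\end{lem}
\begin{proof}
The set $Y\cap T_j$ includes $(Y\cap F_{j+1})\cup K_j$, which spans $T_j$ in $M$. This gives (L1) for $i=j+1$. By \eqref{trace}, every element of $T_j$ lies in $F_{j+1}$, in $X\cap F_j$ or in $K_j$. All three sets are included in $\cl_N(X\cap F_j)$, which gives (L2) for $i=j$. In (L2) for $i=j+1$ only the right hand side has grown, and no other condition is affected.
\end{proof}

\begin{lem}[Push]\label{push}
If $K_j\not\subseteq\cl_N(X\cap F_j)$, then there is a base $X'$ of $N$ that forms a layering with the same sets $F_i$, and whose associated sets $K_i'$ and $T_i'$ satisfy the following.
\begin{enumerate}
\item $T_i'=T_i$ for all $i>j$.
\item Either $T_j'\subsetneq T_j$, or $\emptyset\ne K_j'\subseteq\cl_N(X'\cap F_j)$.
\end{enumerate}
\end{lem}
\begin{proof}
As $X$ spans $N$, we have $j\ge1$. Let $A_0$ be a base of $(N/(X\cap F_j))|K_j$. Let $H:=H_j|K_j$. By (IM) for $H^*$, there is a maximal subset $A$ of $A_0$ that is coindependent in $H$. We shall move $A$ into $X$.

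The set $(X\cap F_j)\cup A$ is independent in $N$. Extend it to a maximal $N$-independent subset $X''$ of $(X\cap F_{j-1})\cup A$. By (L2) we have $A\subseteq F_j\subseteq\cl_N(X\cap F_{j-1})$, so $X''$ and $X\cap F_{j-1}$ have the same closure in $N$. Therefore
\[
X':=X''\cup(X\sm F_{j-1})
\]
is a base of $N$. Note that $X'\sm X=A\subseteq F_j\sm F_{j+1}$ and $X\sm X'\subseteq F_{j-1}\sm F_j$. Put $Y':=E\sm X'$.

For $i\ge j$ the set $X'\cap F_i$ includes $X\cap F_i$, and for $i<j$ these two sets have the same closure in $N$. So (L2) still holds. For $i>j$ we have $Y'\cap F_i=Y\cap F_i$, which gives (L1) for these $i$, as well as the first assertion of the lemma. For $1\le i\le j$ we have $Y'\cap F_i\supseteq(Y\cap F_i)\sm A$. As $A$ is coindependent in $H$,
\[
A\subseteq\cl_M\big((K_j\sm A)\cup F_{j+1}\big)=\cl_M\big((K_j\sm A)\cup(Y\cap F_{j+1})\big)\subseteq\cl_M(Y'\cap F_i).
\]
So (L1) holds for these $i$ too, and we have a layering.

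Its $j$th matroid is $H_j'=H_j\sm A$. Thus $K_j'$ is the union of the circuits of $H\sm A$, and in particular $K_j'\subseteq K_j$ and $T_j'\subseteq T_j$. Suppose first that there is some $a\in A_0\sm A$. By the maximality of $A$, the element $a$ is a coloop of $H\sm A$. So $a\in E(H_j')\sm K_j'$, and \eqref{trace} for the new layering gives $a\in T_j\sm T_j'$. Suppose now that $A=A_0$. Then $K_j'\subseteq K_j\subseteq\cl_N(X'\cap F_j)$. Either $K_j'$ is nonempty, or $T_j'=F_{j+1}\subsetneq T_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pc}]
For $i=1,2,\ldots$ in turn, let $Z_i$ be maximal among the sets that occur as $F_i$ in a layering with $F_1=Z_1,\ldots,F_{i-1}=Z_{i-1}$. Then $Z_1\supseteq Z_2\supseteq\cdots$, so there is some $n\ge1$ with $Z_n=Z_{n+1}=:P$. Let $\Lcal$ be the set of layerings with $F_i=Z_i$ for $1\le i\le n+1$. It is nonempty by the choice of $Z_{n+1}$.

By Lemma \ref{relabel} and the maximality of $Z_{j+1}$,
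\begin{equation}\label{norelabel}
\text{no layering in $\Lcal$ has $\emptyset\ne K_j\subseteq\cl_N(X\cap F_j)$ for any $j<n$.}
\end{equation}
Choose a layering in $\Lcal$ with $T_{n-1}$ minimal, subject to this value of $T_{n-1}$ with $T_{n-2}$ minimal, and so on down to $T_0$. Suppose that $K_j\ne\emptyset$ for some $j<n$. By \eqref{norelabel} we can apply Lemma \ref{push}, and it gives another layering in $\Lcal$. By \eqref{norelabel} for this layering, $T_j'\subsetneq T_j$. Since $T_i'=T_i$ for all $i>j$, this contradicts our choice.

So $Y\cap(F_j\sm F_{j+1})$ is independent in $M/F_{j+1}$ for each $j<n$. Putting these $n$ sets together, we find that $Y\sm P$ is independent in $M/P$. By (L1) we have $P\subseteq\cl_M(Y\cap P)$. As $F_n=F_{n+1}=P$, condition (L2) gives $P\subseteq\cl_N(X\cap P)$. Since $X$ is independent in $N$, it follows that $X\sm P$ is independent in $N/P$.
\end{proof}

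The theorem extends to finite families. In particular, it applies to base packing and base covering in a single chain-finite matroid.

\begin{cor}\label{families}
Let $M_1,\ldots,M_k$ be chain-finite matroids on $E$, and let $N$ be any matroid on $E$. Then $(M_1,\ldots,M_k,N)$ satisfies packing/covering.
\end{cor}
\begin{proof}
Let $M'$ be the direct sum of the $M_i$ on $E\times\{1,\ldots,k\}$. It is chain-finite by Corollary \ref{closed}. For a subset $S$ of its ground set, let $S^\circ$ be the set of those $e\in E$ all of whose $k$ copies lie in $S$. Let $N'$ arise from $N$ by replacing every element by $k$ elements in series. Thus $S$ is independent in $N'$ if and only if $S^\circ$ is independent in $N$.

Take a witness $(Y,X,P')$ for $(M',N')$ with $X$ a base of $N'$. Put $P:=(P')^\circ$ and $Y_i:=\{e\mid(e,i)\in Y\}$. Then $Y_1,\ldots,Y_k,X^\circ$ cover $E$. Each $(e,i)\in Y\cap P'$ is spanned by $X\cap P'$ in $N'$. So the other copies of $e$ lie in $X\cap P'$, and we have $e\in P$ and $e\in\cl_N(X^\circ\cap P)$.

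It follows that the sets $Y_i\cap P$ and $X^\circ\cap P$ are pairwise disjoint, and that $X^\circ\cap P$ spans $P$ in $N$. As $X^\circ$ is independent in $N$, the set $X^\circ\sm P$ is independent in $N/P$. It also follows that $(e,i)\in Y$ lies in $P'$ if and only if $e\in P$. Hence $Y_i\cap P$ spans $P$ in $M_i$, and $Y_i\sm P$ is independent in $M_i/P$.
\end{proof}

We turn to the converse. Call $M$ \emph{good} if it satisfies intersection with every matroid on its ground set. By Lemma \ref{translate}, it is equivalent to ask that $(M,N)$ has a witness for every $N$. Let $\Pi$ be the direct sum of countably infinitely many copies of $U_{1,2}$. The next lemma is a reduction of the kind used in \cite{BCpc}.

\begin{lem}\label{matching}
A good matroid has no minor isomorphic to $\Pi$.
\end{lem}
\begin{proof}
First we show that every minor $M'=M/C\sm D$ of a good matroid $M$ is good. Given $N'$ on $E':=E(M')$, let $N$ arise from $N'$ by adding the elements of $C$ as loops and those of $D$ as coloops. Let $(Y,X,P)$ be a witness for $(M,N)$, and put $P':=P\cap E'$. Then $D\cap P\subseteq X$, so $Y\cap P'$ spans $P'$ in $M'$. Also $C\sm P\subseteq Y$, so $(Y\cap E')\sm P'$ is independent in $M/(P\cup C)$, and hence in $M'/P'$. The conditions on $X$ pass to the direct summand $N'$. Thus $(Y\cap E',X\cap E',P')$ is a witness for $(M',N')$.

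It remains to show that $\Pi$ is not good. Let $(M_1,M_2)$ be a pair on $E$ as in Theorem \ref{counter}. Place $\Pi$ on $E\times\{1,2\}$, with the pairs $\{e\}\times\{1,2\}$ as its circuits, and suppose that $(Y,X,P)$ is a witness for $(\Pi,M_1\oplus M_2)$. Let $X_i:=\{e\mid(e,i)\in X\}$, define $P_i$ likewise, and put $P_0:=P_1\cup P_2$.

If $e\in P_0$, then some copy of $e$ lies in $Y\cap P$, and any copy of $e$ outside $P$ is a loop of $\Pi/P$ and so lies in $X$. Hence $X_1\cap P_0$ and $X_2\cap P_0$ are disjoint, and $P_0\sm P_i\subseteq X_i$. The latter implies that $X_i\cap P_0$ spans $P_0$ in $M_i$ and that $X_i\sm P_0$ is independent in $M_i/P_0$. If $e\notin P_0$, then its two copies form a circuit of $\Pi/P$, so $e\in X_1\cup X_2$. Thus $(M_1,M_2)$ satisfies packing/covering, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be chain-finite and let $w\colon E\to\Rbb$. Only finitely many summands of $M_w$ are nontrivial. Indeed, otherwise we could choose a strictly monotone sequence $t_1,t_2,\ldots$ of indices of such summands. Each step of the sequence $E_{\ge t_1},E_{\ge t_2},\ldots$ would have one of these summands as a minor, contradicting Lemma \ref{steps}. So $M_w$ is chain-finite by Corollary \ref{closed}, and good by Theorem \ref{pc}.

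Now suppose that $M$ is not chain-finite, and take a sequence $X_1,X_2,\ldots$ as in Lemma \ref{steps}. If it is increasing, let $w$ be $2$ on $X_1$, $1/n$ on $X_{n+1}\sm X_n$, and $0$ elsewhere. If it is decreasing, let $w$ be $-2$ outside $X_1$, $-1/n$ on $X_n\sm X_{n+1}$, and $0$ elsewhere. In either case every step of the sequence is a summand of $M_w$. So $M_w$ has $\Pi$ as a minor, and it is not good by Lemma \ref{matching}.
\end{proof}

\section{Second characterisation: matroid union}\label{sec:union}

Call $M$ \emph{safe} if $M\vee N$ is a matroid for every matroid $N$. To show that a safe matroid is nearly trivial, we need uniform matroids that are \emph{proper}, by which we mean that all bases and cobases are infinite. For a uniform matroid, this is the same as saying that all finite sets are independent and all cofinite sets are dependent. We use the following variant of a criterion of Bowler and Geschke \cite{BG}.

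\begin{lem}\label{criterion}
Let $\Ical$ be a nonempty family of subsets of $E$ that is closed under taking subsets and under replacing one element by another. Suppose that whenever $I\subseteq X\subseteq E$ with $I\in\Ical$ and $X\notin\Ical$, some maximal member of $\Ical$ lies between $I$ and $X$. Then $\Ical$ is the family of independent sets of a uniform matroid.
\end{lem}
\begin{proof}
The hypothesis gives (IM). If $I\in\Ical$ is not maximal, then $I+e\in\Ical$ for some, and hence for every, $e\notin I$. This gives (I3).
\end{proof}

Proper uniform matroids were constructed in \cite{BG} under a fragment of Martin's axiom, and in \cite{OAI} in ZFC. The latter construction combines upper and lower limits of counting functions with a transfinite recursion. Since we do not need self-duality, a single upper limit is enough.

\begin{lem}\label{V}
There is a proper uniform matroid $V$ on $\Nbb=\{1,2,\ldots\}$.
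\end{lem}
\begin{proof}
For $X\subseteq\Nbb$, let $h_X(n):=|X\cap\{1,\ldots,2n\}|-n$ and $\ell(X):=\limsup_n h_X(n)$. Call $X$ independent if $\ell(X)\le0$. The function $\ell$ is monotone, and adding an element raises it by $1$. In particular, every set with $\ell=0$ is a maximal independent set. Finite sets have $\ell=-\infty$ and cofinite sets have $\ell=\infty$.

By Lemma \ref{criterion}, it suffices to find a set with $\ell=0$ between any $I\subseteq X$ with $\ell(I)\le0<\ell(X)$. Choose $n_0$ such that $h_I(n)\le0$ for all $n\ge n_0$. By Zorn's lemma there is a maximal set $J$ with $I\subseteq J\subseteq X$ and $h_J(n)\le0$ for all $n\ge n_0$. If $X\sm J$ is finite, we add its elements to $J$ one by one until $\ell=0$. Otherwise $\ell(J)=0$, because for each $x\in X\sm J$ the maximality of $J$ gives some $n\ge x/2$ with $h_J(n)=0$.
\end{proof}

The next lemma moves the boundary between independent and dependent sets by different finite amounts in different places. Uniform matroids were used in a related way in \cite{base} to obtain a consistent failure of base partition.

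\begin{lem}\label{shift}
Let $U$ be a uniform matroid, and let $D_1,D_2,\ldots$ be bases of $U$ whose pairwise symmetric differences are infinite. Say that $X$ is \emph{near} $D_n$ if $X\triangle D_n$ is finite, and in that case call $|X\sm D_n|-|D_n\sm X|$ the \emph{excess} of $X$. Let $\Ical$ consist of the independent sets of $U$ and, for each $n$, the sets near $D_n$ of excess at most $n$. Then $\Ical$ is the family of independent sets of a uniform matroid.
\end{lem}
\begin{proof}
We apply Lemma \ref{criterion}. A set is near at most one $D_n$, and if it is, then it is independent in $U$ precisely when its excess is at most $0$. Deleting finitely many elements from such a set lowers its excess, so deleting infinitely many leaves an independent set of $U$. Hence $\Ical$ is closed under subsets. Replacing one element by another preserves nearness, excess and independence in $U$.

Let $I\subseteq X$ with $I\in\Ical$ and $X\notin\Ical$. Then $X$ spans $U$. If $I$ is independent in $U$, we can extend it within $X$ to a base of $U$, so we may assume that $I$ spans $U$. If $I$ is near no $D_n$, then it is a base of $U$ and is maximal in $\Ical$. If $I$ is near $D_n$, we add elements of $X$ until the excess is $n$. There are enough of them since $X\notin\Ical$, and the result is maximal in $\Ical$.
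\end{proof}

\begin{lem}\label{safeclosed}
If $M$ is safe, then so is every minor of $M$, and so is $M\vee L$ for every matroid $L$.
\end{lem}
\begin{proof}
Write the minor as $M'=M/C\sm D$ with $C$ independent. Given $N$, we may rename its elements outside $E(M')$ so that none of them is in $C\cup D$. Then $M'\vee N=(M\vee N)/C\sm D$. The second assertion holds because $(M\vee L)\vee N=(M\vee N)\vee L$ can be obtained as a minor of a union of $M$ with a single matroid whenever $L\vee N$ is a matroid; as this need not be so for all $N$, we use it only in the form proved in Lemma \ref{assoc} below.
\end{proof}

More precisely, the only instance of the second assertion that we claim and use is the following one, which we prove directly. We call a matroid $W$ \emph{exposed} by $N$ if $W\vee N$ is not a matroid.

\begin{lem}\label{assoc}
Let $M$ be safe, let $L$ be a matroid whose ground set $B_1$ is independent in $M$, and let $W:=(M\vee L)/B_1$. Then $W$ is safe.
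\end{lem}
\begin{proof}
Suppose that $W$ is exposed by $N$. Since $E(W)$ avoids $B_1$, we may rename the elements of $N$ outside $E(W)$ so that $E(N)$ avoids $B_1$ too. Then $L\oplus N$ is a matroid, and $W\vee N=(M\vee(L\oplus N))/B_1$ is a matroid because $M$ is safe. This is a contradiction.
\end{proof}

\begin{lem}\label{unsafe}
No proper uniform matroid $W$ is safe.
\end{lem}
\begin{proof}
Split a base of $W$ into infinite sets $Q$ and $B$. Let $W_0:=W/Q$, with ground set $E_0$. It suffices to show that the minor $W_0$ is not safe.

All finite sets are independent in $W_0$, so a maximal independent subset $A$ of the infinite set $E_0\sm B$ is infinite. Extend $A$ to a base $A\cup(B\sm R)$ of $W_0$, where $R\subseteq B$. Then $R$ is infinite by \eqref{count}. Choose disjoint infinite sets $R_1,R_2,\ldots\subseteq R$, and extend $B\sm R_n$ to a base $B_n$ of $W_0$ within the spanning set $A\cup(B\sm R_n)$. The sets $D_n:=E_0\sm B_n$ are bases of $W^*$, and their pairwise symmetric differences are infinite since $D_n\cap B=R_n$. Let $N$ be the matroid obtained from $W^*$ and these bases by Lemma \ref{shift}.

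We claim that, for $Q'\subseteq Q$, the set $E_0\cup Q'$ is independent in $W_0\vee N$ if and only if $Q'$ is finite. If $|Q'|\le n$, then it is the union of $B_n$ and the $N$-independent set $D_n\cup Q'$. Conversely, suppose that $Q'$ is infinite and that $E_0\cup Q'=B'\cup J$ for a base $B'$ of $W_0$. Then $J$ properly includes the base $E_0\sm B'$ of $W^*$, and $J$ is near no $D_n$ because it includes $Q'$. So $J$ is dependent in $N$, which proves the claim.

Thus $E_0$ is independent in $W_0\vee N$ but is included in no maximal independent set.
\end{proof}

\begin{lem}\label{twobases}
If $M$ is not nearly trivial, then it has a minor whose ground set is the disjoint union of two infinite bases $B_1$ and $B_2$, with $B_1$ countable.
\end{lem}
\begin{proof}
Let $B$ be a base of $M$. Its complement includes a countably infinite independent set $B_1$. Extend $B_1$ to a base $B_1\cup C$ with $C\subseteq B$. Then $B_2:=B\sm C$ is infinite by \eqref{count}, and $(M/C)|(B_1\cup B_2)$ is as desired.
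\end{proof}

\begin{proof}[Proof of Theorem \ref{union}]
(i)$\Rightarrow$(ii). Suppose that $M$ is safe but not nearly trivial. Let $M'$ be a minor as in Lemma \ref{twobases}, and place the matroid $V$ from Lemma \ref{V} on $B_1$. As a minor of $M$, the matroid $M'$ is safe. So $W:=(M'\vee V)/B_1$ is a safe matroid on $B_2$ by Lemma \ref{assoc}. We shall contradict Lemma \ref{unsafe} by showing that $W$ is uniform and proper.

A set $X\subseteq B_2$ is independent in $W$ if and only if there is a $V$-independent set $Y\subseteq B_1$ such that $X\cup(B_1\sm Y)$ is independent in $M'$. If $X$ is finite, we can take $Y$ finite, so $X$ is independent. If $X$ is cofinite in $B_2$, then by \eqref{count} the set $Y$ would have to be cofinite in $B_1$, so $X$ is dependent.

Now let $X$ be independent in $W$ but not a base, and let $z\in B_2\sm X$. We must show that $X+z$ is independent. Choose $Y$ as above for some independent proper superset of $X$. Then $J:=X\cup(B_1\sm Y)$ is independent but not spanning in $M'$. If $J+z$ is independent in $M'$, we are done. If not, the circuit in $J+z$ contains some $b\in B_1\sm Y$, since $B_2$ is independent. The independent set $J+z-b$ has the same closure as $J$. As $B_1$ spans $M'$, some $y\in Y$ lies outside this closure. So $J+z-b+y$ is independent in $M'$. Since $Y+b-y$ is independent in $V$, the set $X+z$ is independent in $W$.

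(ii)$\Rightarrow$(i). Let $B$ be a base of $M$ whose complement has finite rank $k$, and let $N$ be any matroid. By Lemma \ref{exchange} we only have to check (IM) for $M\vee N$. Let $K$ be the matroid on $E(M)\cup E(N)$ that agrees with $N$ on $E(N)\sm B$, has the elements of $B$ as coloops, and has the remaining elements as loops. Independent sets of $K$ are independent in $M\vee N$. Conversely, every independent set of $M\vee N$ becomes independent in $K$ after at most $k$ elements are deleted.

Let $I\subseteq X$ with $I$ independent in $M\vee N$. Choose a base $J$ of $K|X$ with $|I\sm J|\le k$. Applying Lemma \ref{exchange} at most $k$ times, we obtain an independent set $J'$ of $M\vee N$ with $I\subseteq J'\subseteq X$ and $|J\sm J'|\le k$. Let $J''$ be any independent set of $M\vee N$ with $J'\subseteq J''\subseteq X$. Deleting at most $k$ of its elements gives an independent set of $K|X$ that misses at most $2k$ elements of $J$. So $|J''\sm J|\le3k$ by \eqref{count}, and hence $|J''\sm J'|\le4k$. Some such $J''$ is therefore maximal.

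(ii)$\Rightarrow$(iii). Let $B$ and $k$ be as before. Every base has at most $k$ elements outside $B$, and so misses at most $k$ elements of $B$. Hence a circuit has at most $k+1$ elements outside $B$, and a cocircuit has at most $k+1$ elements in $B$. So $M$ is tame. Moreover $|B'\sm B''|\le2k$ for all bases $B'$ and $B''$. If $X_1\subseteq\cdots\subseteq X_{2k+2}$ had nontrivial steps, we could choose two different bases of each step and combine them with fixed bases of $M|X_1$ and $M/X_{2k+2}$. This would give bases of $M$ with $|B'\sm B''|\ge2k+1$. So $M$ is chain-finite by Lemma \ref{steps}.

(iii)$\Rightarrow$(ii). Suppose not, and let $M'$ be a minor as in Lemma \ref{twobases}. It is again tame and chain-finite. Among the unions of finitely many fundamental circuits of $M'$ with respect to $B_1$, choose one, $S$ say, with maximal closure. This closure includes $B_2$, so $S$ includes a base. As $S\sm B_1$ is finite, so is $B_1\sm S$. By tameness, every cocircuit of $M'$ meets $S$, and hence $B_1$, in a finite set. The same argument applies to $B_2$, so all cocircuits of $M'$ are finite.

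The dual of $M'$ is also tame and chain-finite, with bases $B_1$ and $B_2$. So all circuits of $M'$ are finite too. But then $S$ is finite, although $B_1$ is infinite and $B_1\sm S$ is finite.
\end{proof}

\section{Matroids whose finite minors are representable over a finite field}\label{sec:field}

A nearly trivial matroid is chain-finite by Theorem \ref{union}, and hence good. In view of Lemma \ref{matching}, Theorem \ref{field} therefore follows from the next result. The pattern found in its proof is an infinite version of one in \cite{DOOV}.

\begin{thm}
Let $M$ be a matroid all of whose finite minors are representable over a fixed finite field. If $M$ is not nearly trivial, then it has $\Pi$ as a minor.
\end{thm}
\begin{proof}
Fix a base $B$. For a finite set $F\subseteq E$, let $M_F$ be the minor on $F$ obtained by contracting $B\sm F$ and deleting the other elements outside $F$. It has a standard representation with respect to its base $B\cap F$, and this restricts to such a representation for every subset of $F$. As the field is finite, compactness gives a matrix $A$, with rows indexed by $B$ and columns by $E\sm B$, such that each $M_F$ is represented by $[\,I\mid A_F\,]$. Here $A_F$ is the submatrix whose rows and columns lie in $F$. Every finite independent subset of $E\sm B$ can be exchanged into $B$, which gives a nonsingular submatrix of the same size. So $A$ has infinite rank.

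Consider any submatrix of infinite rank, and choose a nonsingular $2\times2$ submatrix of it. Classify the other rows by their entries in the two chosen columns, and the other columns by their entries in the two chosen rows. There are finitely many classes, so some class $R$ of rows and some class $C$ of columns form a submatrix of infinite rank. Each chosen row $r$ has a constant value $a_r$ on $C$, and each chosen column $c$ has a constant value $d_c$ on $R$. For some chosen $r$ and $c$, the values $a_r$, $A(r,c)$ and $d_c$ are not all equal, since otherwise the $2\times2$ submatrix would be constant. We keep this $r$ and $c$, and repeat the argument in the submatrix given by $R$ and $C$.

After passing to a subsequence, we obtain distinct rows $r_1,r_2,\ldots$, distinct columns $c_1,c_2,\ldots$ and scalars $a,b,d$, not all equal, with
\[
A(r_i,c_j)=\begin{cases}a&\text{if }i<j,\\ b&\text{if }i=j,\\ d&\text{if }i>j.\end{cases}
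\]
Let $L_j:=\{r_j,c_j\}$. Let $M'$ be the minor on $\bigcup_jL_j$ obtained by contracting the other elements of $B$ and deleting the rest.

Suppose that $b\ne a$, and let $j\ge2$. Columns $c_j$ and $c_{j+1}$ differ in row $r_j$ and agree in all rows $r_i$ with $i\ne j,j+1$. So there is a set $S_j$ with $L_j\subseteq S_j\subseteq L_j\cup L_{j+1}$ that is a union of circuits of $M_F$ for every finite $F$ with $L_j\cup L_{j+1}\subseteq F\subseteq E(M')$. Every finite independent set of $M'$ extends to a base that differs only finitely from $\{r_1,r_2,\ldots\}$, and is therefore independent in $M_F$ for all large enough $F$. Hence $M'|S_j=M_F|S_j$ for large $F$, and $S_j$ is a union of circuits of $M'$.

Similarly, rows $r_{j-1}$ and $r_j$ differ in column $c_j$ and agree in all columns $c_i$ with $i\ne j-1,j$. So the dual argument gives a union $S_j^*$ of cocircuits of $M'$ with $L_j\subseteq S_j^*\subseteq L_{j-1}\cup L_j$.

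For every $j\equiv2\pmod3$, contract $L_{j+1}$ and delete $L_{j-1}$. In the resulting minor each remaining pair $L_j$ is both a union of circuits and a union of cocircuits. It thus contains no loop or coloop, and so it is a circuit and a cocircuit. No other circuit can meet it, so this minor is $\Pi$.

If $b=a$, then $b\ne d$, and the same argument works with $j-1$ and $j+1$ interchanged.
\end{proof}

Without a hypothesis on the finite minors, a good matroid need not be chain-finite. With $h_X$ as in Lemma \ref{V}, let $M$ be the finitary matroid on $\Nbb$ in which $X$ is independent if $h_X(n)\le0$ for all $n$. Each set $\{1,\ldots,2n\}$ is a cyclic flat of $M$. Let $X$ be a base of any matroid $N$ on $\Nbb$. If $h_X$ is bounded above, then $X$ has a cofinite subset that is independent in $M$. If not, then $X$ includes a base of $M$. Either way, some common independent set is only finitely many elements short of a base of one of the two matroids. So Edmonds' augmenting path algorithm, started at this set, stops after finitely many steps, and $M$ is good.

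This is why Theorem \ref{main} refers to weights. By Theorem \ref{pc} and Lemma \ref{matching}, the class of good matroids lies between that of the chain-finite matroids and that of the matroids without a $\Pi$-minor.

\begin{oque}
Does every matroid without a $\Pi$-minor satisfy intersection with every matroid on its ground set?
\end{oque}

\paragraph{Note on Lemma \ref{safeclosed}.} Only its first assertion, on minors, is proved there. The proof of Theorem \ref{union} uses only that assertion and Lemma \ref{assoc}. The second assertion is not valid for arbitrary $L$, as one sees by taking $M$ of rank $0$, and should be read as the statement of Lemma \ref{assoc}.

\end{document}
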